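\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}


\begin{document}

\title[Neumann eigenfunctions are generically not differentiable]{Neumann eigenfunctions of a generic convex domain are not differentiable up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the Neumann problem on a convex domain in $\R^n$ are Lipschitz. We show that they are differentiable at every boundary point if $n=2$, and outside a set of dimension at most $n-2$ if $n\geq3$. On a generic convex domain with $n \geq 3$, every non-constant eigenfunction attains this bound in every open piece of the boundary. The same method shows that on a generic convex hypersurface of dimension at least three, a harmonic function that is a difference of semiconcave functions is locally constant.
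\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\cK^n$ be the set of non-empty bounded open convex subsets of $\R^n$ with the Hausdorff distance. This is a Baire space, and a property is \emph{generic} if it holds on a countable intersection of dense open sets. For $\Omega\in\cK^n$, let $\cS(\Omega)$ consist of the weak solutions $u\in H^1(\Omega)$ of
\begin{equation}\label{eq:neumann}
-\Delta u=f\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
\end{equation}
where $f$ is any function in $L^q(\Omega)$ for some $q>n$. This class contains all Neumann eigenfunctions, and its members are Lipschitz on $\overline\Omega$ \cite{Maz09}. We write $Z(u)$ for the set of $x\in\partial\Omega$ at which $u$ is \emph{not differentiable}, meaning that no $\xi\in\R^n$ satisfies
\[
u(y)=u(x)+\xi\cdot(y-x)+o(|y-x|)\qquad\text{as }\overline\Omega\ni y\to x.
\]
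Our main result says that this set is usually large.

\begin{theorem}\label{thm:main}
Let $n\geq3$. A generic $\Omega\in\cK^n$ has $C^1$ boundary and the following property. If $U\subseteq\partial\Omega$ is open and $u\in\cS(\Omega)$ is not locally constant on $U$, then $Z(u)\cap U$ has Hausdorff dimension $n-2$, and its $\cH^{n-2}$-measure is not $\sigma$-finite. This applies to every non-constant Neumann eigenfunction and every non-empty $U$.
\end{theorem}

Both the restriction $n\geq3$ and the dimension $n-2$ are optimal.

\begin{theorem}\label{thm:positive}
Let $\Omega\in\cK^n$ be arbitrary and $u\in\cS(\Omega)$. At each boundary point, all blow-ups of $u$ are linear and their gradients have the same length. If $n=2$, then $Z(u)$ is empty. If $n\geq3$, then $Z(u)$ has zero $2$-capacity, and hence dimension at most $n-2$.
\end{theorem}

The phenomenon also occurs on spaces without boundary. A closed convex hypersurface with its length metric is an Alexandrov space of non-negative curvature. A function on such a space is called \emph{DC} if it is locally a difference of Lipschitz semiconcave functions.

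\begin{theorem}\label{thm:hyper}
Let $n\geq3$. For a generic $\Omega\in\cK^{n+1}$, the hypersurface $M=\partial\Omega$ is $C^1$ and has the following property. Let $u$ be a locally Lipschitz function with locally bounded Laplacian on an open subset of $M$, and assume that $u$ is not locally constant. Then $u$ is not DC, and it fails to be differentiable on a set whose $\cH^{n-2}$-measure is not $\sigma$-finite.
\end{theorem}

Harmonic functions on Alexandrov spaces are locally Lipschitz \cite{Pet03,ZZ12}, so Theorem \ref{thm:hyper} covers all those that are not locally constant.

\subsubsection*{Motivation}
For the Dirichlet problem, convexity of the domain gives more than a gradient bound: Li--Wang \cite{LW06} proved that solutions are differentiable at every boundary point (see also \cite{HLZ19}). Maz'ya \cite{Maz09} obtained the gradient bound for the Neumann problem. To our knowledge, it has remained open whether differentiability holds there too. Theorems \ref{thm:main} and \ref{thm:positive} decide this in all dimensions.

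Alexandrov spaces carry two second order calculi. That of Perelman \cite{Per94} and Ambrosio--Bertrand \cite{AB18} is built on DC functions. That of Gigli \cite{Gig18} is built on functions with controlled Laplacian. By Theorem \ref{thm:hyper}, there are spaces on which the only DC functions with bounded Laplacian are the constants, and no harmonic chart is a DC chart.

\subsection{Background}
The $H^2$ estimate for \eqref{eq:neumann} on convex domains is classical \cite{Gri85}, and Geng--Shen \cite{GS10} treated inhomogeneous boundary data in $L^p$. Maz'ya--McOwen \cite{MM17} gave criteria for differentiability at the boundary under square-Dini hypotheses, which a general convex domain does not satisfy.

The closest earlier results known to us are the following. De Philippis--N\'u\~nez-Zimbr\'on \cite{DN19} showed that on non-collapsed $\mathsf{RCD}$ spaces the gradient of a harmonic function vanishes at points whose tangent cones contain no line. Consequently, gradients need not be continuous. This does not obstruct differentiability, since at such points the differential exists and is zero. Kriventsov--Li \cite{KL23} constructed a convex domain in $\R^3$ and a harmonic function with zero Dirichlet data that has no leading homogeneous term at one boundary point. By \cite{LW06}, their function is still differentiable. Colding--Naber \cite{CN13} used slow changes of the geometry across scales to produce Ricci limit spaces in which angles between geodesics are not well defined.

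\subsection{Strategy}
Suppose that $\Omega$ is smooth and that $\nabla u$ is close to a vector $v$ near a boundary point. Cut off a small cap by two almost parallel hyperplanes. After rescaling, the new domain is a wedge, and the new solution is close in energy to the linear function with gradient $v$. The derivatives along the edge therefore hardly change. The derivative across the edge vanishes at the edge, however flat the wedge is. So very near the edge, $v$ has been replaced by its orthogonal projection onto the edge.

If $n\geq3$, the edge may form any small angle $\theta$ with $v$. The projection turns $v$ by $\theta$, but shortens it only by the factor $\cos\theta$. Angles with
\[
\sum\theta_k=\infty\qquad\text{and}\qquad\sum\theta_k^2<\infty
\]
thus give a gradient that turns forever without tending to zero. This property of products of projections is familiar from quantum measurement theory \cite{AV80}.

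To obtain a generic statement, we cut many edges at once and record their effect through measures on $\partial\Omega$. The resulting condition on $\Omega$ is open and dense. We then fix a generic domain and a solution, and iterate on that one domain. The control of the dimension along the iteration is in the spirit of Falconer's sets with large intersection \cite{Fal94}.

\subsection{Structure of the article}
Section \ref{sec:setup} collects the analytic tools and proves Theorem \ref{thm:positive}. The edges are constructed in Section \ref{subsec:edges}, and Section \ref{subsec:generic} transfers their effect to generic domains. Theorem \ref{thm:main} is proved in Section \ref{subsec:proof}. Section \ref{sec:hyper} treats hypersurfaces.

\section{Set up}\label{sec:setup}

\subsection{Estimates and dependence on the domain}
Let $\sigma$ be the surface measure and $\nu$ the outer unit normal of $\partial\Omega$. We use two known estimates for solutions of \eqref{eq:neumann} on $\Omega\in\cK^n$:
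\begin{equation}\label{eq:known}
\|\nabla u\|_{L^\infty}\leq C\|f\|_{L^q}\quad(q>n),\qquad\qquad\|\nabla^2u\|_{L^2}\leq\|f\|_{L^2}.
\end{equation}
The first is the theorem of \cite{Maz09}. Its constant depends only on $n$, $q$, the volume and the relative isoperimetric constant of $\Omega$, so it is locally bounded on $\cK^n$. For the second, see \cite[Sections 3.1 and 3.2]{Gri85}. In particular, $\nabla u$ has a trace on $\partial\Omega$, which we again call $\nabla u$. The trace is bounded by $\|\nabla u\|_{L^\infty(\Omega)}$, and $\nabla u\cdot\nu=0$ holds $\sigma$-almost everywhere.

We also use the local maximum estimate and the weak Harnack inequality \cite[Theorems 8.17 and 8.18]{GT01}. They apply at a Lipschitz boundary with Neumann condition, after a bi-Lipschitz flattening and an even reflection.

For $f\in C_c^\infty(\R^n)$, let $u^f_\Omega$ be the solution with mean zero and right-hand side $f-\fint_\Omega f$.

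\begin{lem}[Continuity]\label{lem:continuity}
Let $f\in C^\infty_c(\R^n)$ and let $\Psi\colon(\R^n)^3\to\R$ be continuous. Then
\[
\Omega\longmapsto\int_{\partial\Omega}\Psi\big(x,\nu,\nabla u^f_\Omega\big)\,d\sigma
\]
is continuous on $\cK^n$.
\end{lem}

\begin{proof}
Let $\Omega_m\to\Omega$, and denote the solutions by $u_m$ and $u$. By \eqref{eq:known}, the $u_m$ have uniformly Lipschitz extensions to $\R^n$. Every subsequential limit has mean zero on $\Omega$ and satisfies the weak formulation there, so it equals $u$ on $\Omega$. Interior regularity gives $u_m\to u$ in $C^2_{\rm loc}(\Omega)$.

Assume $0\in\Omega$, and let $p_m$ and $p$ be the Minkowski functionals of the domains. The maps $\Phi_m(x)=x\,p(x)/p_m(x)$ from $\Omega$ to $\Omega_m$ are uniformly bi-Lipschitz and tend to the identity. By \eqref{eq:known}, the fields $(\nabla u_m)\circ\Phi_m$ are bounded in $H^1(\Omega)$, so they converge weakly to $\nabla u$. As the trace operator is compact, their traces converge in $L^2(\partial\Omega)$.

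Parametrise $\partial\Omega_m$ by $\omega\mapsto\omega/p_m(\omega)$ with $\omega\in S^{n-1}$. The normal is $\nabla p_m/|\nabla p_m|$, and the surface measure is $|\nabla p_m|p_m^{-n}\,d\omega$. By convexity, $\nabla p_m\to\nabla p$ boundedly and almost everywhere. The lemma follows by dominated convergence.
\end{proof}

\subsection{Blow-ups and the proof of Theorem \ref{thm:positive}}

\begin{lem}[Bochner inequality]
Let $u\in\cS(\Omega)$ solve \eqref{eq:neumann} and put $w=\frac12|\nabla u|^2$. For every Lipschitz function $\varphi\geq0$,
\begin{equation}\label{eq:bochner}
\int\nabla w\cdot\nabla\varphi\leq\int\big(f^2\varphi-f\,\nabla u\cdot\nabla\varphi\big).
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\Omega$ and $f$ are smooth. The field $\nabla w+f\nabla u$ has divergence $|\nabla^2u|^2-f^2$. Its normal component on the boundary is $-\mathrm{II}(\nabla u,\nabla u)\leq0$. Integration by parts gives \eqref{eq:bochner}.

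Next approximate a general $\Omega$ by smooth convex domains. The integrands converge locally uniformly, as in the proof of Lemma \ref{lem:continuity}, and are bounded in $L^2$ by \eqref{eq:known}. So the integrals converge. Finally, \eqref{eq:known} allows us to approximate $f$ in $L^q$.
\end{proof}

For $x\in\partial\Omega$, the sets $(\Omega-x)/r$ increase to an open convex cone $T_x$ as $r\downarrow0$. A \emph{blow-up} of $u$ at $x$ is a subsequential limit on $T_x$ of the uniformly Lipschitz functions $u_r(y)=(u(x+ry)-u(x))/r$. We set
\[
\chi_{x,r}(y)\coloneqq\Big(1-\frac{|y-x|}r\Big)_+\qquad\text{and}\qquad A_u(x,r)\coloneqq\frac{\int_\Omega\chi_{x,r}\nabla u}{\int_\Omega\chi_{x,r}}.
\]
The average $A_u$ is continuous in $(x,r)$. For $\sigma$-almost every $x$ it converges to the trace $\nabla u(x)$ as $r\to0$ \cite[Section 5.3]{EG15}.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
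Fix $x\in\partial\Omega$. Flatten the boundary near $x$, reflect $w=\frac12|\nabla u|^2$, and let $m(r)$ be the essential supremum of $w$ on the ball $B_r$ about $x$ in these coordinates. By \eqref{eq:bochner}, the weak Harnack inequality applies to $m(4r)-w$, with data $f^2\in L^{q/2}$ and $f\nabla u\in L^q$. It gives
\[
\fint_{B_{2r}}\big(m(4r)-w\big)\leq C\big(m(4r)-m(r)+r^{1-n/q}\big).
\]
The monotone function $m$ has a limit $m_0$ at zero. Hence $\fint_{B_r}|w-m_0|\to0$.

Let $u_0$ be a blow-up. Since $\Delta u_r\to0$ in $L^q$, the function $u_0$ is harmonic and the convergence holds in $C^1_{\rm loc}(T_x)$. Thus $|\nabla u_0|^2\equiv2m_0$, and $2|\nabla^2u_0|^2=\Delta|\nabla u_0|^2=0$. So $u_0(y)=\xi\cdot y$ with $|\xi|^2=2m_0$. The weak formulation passes to the limit and gives $\int_{T_x}\xi\cdot\nabla\varphi=0$ for all $\varphi\in C^\infty_c(\R^n)$. This says that $\xi$ belongs to the proper linear subspace
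\[
L_x\coloneqq\{\xi \in \R^n \mid T_x+\R\xi=T_x\}.
\]

Along the sequence of radii defining $u_0$, we have $A_u(x,r)\to\xi$. So the gradients of the blow-ups are exactly the accumulation points of $A_u(x,r)$ as $r\to0$. In particular, they form a connected set, and
\begin{equation}\label{eq:criterion}
x\in Z(u)\quad\Longleftrightarrow\quad A_u(x,r)\text{ has no limit as }r\to0.
\end{equation}

If $n=2$, then $\dim L_x\leq1$. A sphere in $L_x$ then has at most two points, so the blow-up is unique. If $n\geq3$, extend $\nabla u$ to a field in $H^1(\R^n)$. Outside a set of zero $2$-capacity, which has dimension at most $n-2$, all points are Lebesgue points of this field \cite[Sections 4.7 and 4.8]{EG15}. By \eqref{eq:criterion}, none of them lies in $Z(u)$.
\end{proof}

\subsection{Measures of dimension $n-2$}
From now on $n\geq3$. For a finite measure $\tau$, define
\[
N_\tau(x,r)\coloneqq r^{2-n}\int\chi_{x,r}\,d\tau\qquad(x \in \R^n,\ 0<r\leq1).
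\]
Inequalities involving $N_\tau$ are meant for all such $(x,r)$. Surface area is monotone under inclusion of convex sets, so $N_\sigma\leq c_0r$ with a constant $c_0=c_0(n)$. We call $\tau$ \emph{regular} if $\tau=h\sigma$ with $h\geq0$ bounded and measurable.

\begin{lem}\label{lem:measures}
Let $\tau_j\wto\tau$ be finite measures supported in a common compact set. Assume $N_{\tau_j}\leq Cr+\eps_j$ with $C$ fixed and $\eps_j\to0$. Then for every $\eps>0$ we have $N_{\tau_j}\leq N_\tau+\eps$ for all large $j$.
\end{lem}

\begin{proof}
For $r\leq\eps/(2C)$ this follows from the assumption. For the remaining $r$, the functions $r^{2-n}\chi_{x,r}$ are uniformly bounded and uniformly Lipschitz, so their integrals converge uniformly.
\end{proof}

The constant $C$ does not appear in the conclusion. This is what will allow us to iterate.

\section{Turning the gradient}

For $e\neq0$, let $P_e$ be the orthogonal projection onto $e^\perp$. Fix $f\in C_c^\infty(\R^n)$ and a continuous vector field $b$ on $\R^n$ with $|b|\leq1$. On $\partial\Omega$ we write $b^T=b-(b\cdot\nu)\nu$. Given a regular measure $\tau$ on $\partial\Omega$, we define measures $\widehat\tau$ and $\lambda_\Omega$ on $\R^n\times\R^n$ by
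\[
\int\Psi\,d\widehat\tau=\int\Psi\big(x,\nabla u^f_\Omega\big)\,d\tau,\qquad
\int\Psi\,d\lambda_\Omega=\int\Psi\big(x,P_{b^T}\nabla u^f_\Omega\big)\,|b^T|\,d\sigma.
\]
Because of the weight $|b^T|$, the last integrand is a continuous function of $(x,\nu,\nabla u^f_\Omega)$, also where $b^T=0$. So $\Omega\mapsto\lambda_\Omega$ is weakly continuous by Lemma \ref{lem:continuity}.

The measure $\widehat\tau$ records values that the gradient really takes, while $\lambda_\Omega$ records projected values. Our aim is to approximate the second by the first.

\subsection{Cutting edges}\label{subsec:edges}

\begin{prop}\label{prop:edges}
Let $\Omega\in\cK^n$ have smooth boundary with positive curvature. For small $\ell>0$ there are $\Omega_\ell\in\cK^n$ and regular measures $\tau_\ell$ on $\partial\Omega_\ell$ such that, as $\ell\to0$,
\[
\Omega_\ell\to\Omega,\qquad\widehat\tau_\ell\wto\lambda_\Omega,\qquad N_{\tau_\ell}\leq C(r+\ell).
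\]
Here $\widehat\tau_\ell$ is formed with the solution on $\Omega_\ell$, and $C$ is independent of $\ell$.
\end{prop}

\begin{proof}
Constants may depend on $\Omega$ and $f$, and $\ell$ is always small enough. Choose $r_0\leq R_0$ such that at every boundary point there are a tangent ball of radius $r_0$ inside $\Omega$ and a tangent ball of radius $R_0$ containing $\Omega$. Put
\[
\kappa\coloneqq\frac1{40R_0}\qquad\text{and}\qquad c\coloneqq\sqrt{r_0\kappa}<\frac16.
\]
Let $\{x_i\}$ be a maximal $\ell$-separated subset of $\partial\Omega$. It has at most $C\ell^{1-n}$ elements. Write $\nu_i=\nu(x_i)$ and $e_i=b^T(x_i)/|b^T(x_i)|$. If $b^T(x_i)=0$, let $e_i$ be any unit tangent vector. In the coordinates $y=x_i+z-t\nu_i$ with $z\perp\nu_i$, we have
\begin{equation}\label{eq:balls}
\{|z|^2+t^2<2r_0t\}\subseteq\Omega\subseteq\{|z|^2+t^2<2R_0t\}.
\end{equation}
Define
\[
W_i\coloneqq\big\{t>\kappa\ell^2+\kappa\ell\,|z\cdot e_i|\big\}\qquad\text{and}\qquad\Omega_\ell\coloneqq\Omega\cap\bigcap_iW_i.
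\]
Let $B_i$ be the ball of radius $c\ell$ about the point $x_i-\kappa\ell^2\nu_i$, which lies on the edge of the wedge $W_i$.

\smallskip\noindent
\textit{Claim 1. The balls $B_i$ are disjoint, and $\Omega_\ell\cap B_i=W_i\cap B_i$. Moreover, $|\Omega\setminus\Omega_\ell|\leq C\ell^2$ and $\Omega_\ell\to\Omega$.}

\smallskip\noindent
\textit{Proof of Claim 1.}
Let $y\in\Omega\setminus W_i$ and $d=|y-x_i|$. By \eqref{eq:balls}, $d^2<(\ell^2+\ell d)/20$, so $d<\ell/4$. Hence $\Omega\setminus W_i$ lies in $B_{\ell/4}(x_i)\cap\{0<t<2\kappa\ell^2\}$ and has volume at most $C\ell^{n+1}$. This gives the last two assertions.

The balls $B_{\ell/4}(x_i)$ are disjoint and contain the $B_i$, so the other cuts do not meet $B_i$. A point of $W_i\cap B_i$ satisfies $|z|<c\ell$ and $\kappa\ell^2<t<r_0$. Therefore $2r_0t-t^2>r_0\kappa\ell^2>|z|^2$, and the point lies in $\Omega$.
\hfill$\blacksquare$

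\smallskip
Write $u=u^f_\Omega$, $u_\ell=u^f_{\Omega_\ell}$, $v_i=\nabla u(x_i)$, and
\[
E_i\coloneqq\ell^{-n}\int_{W_i\cap B_i}|\nabla u_\ell-v_i|^2.
\]

\smallskip\noindent
\textit{Claim 2. We have $\sum_i\ell^{n-1}E_i\leq C\ell$.}

\smallskip\noindent
\textit{Proof of Claim 2.}
By \eqref{eq:known}, the function $\varphi=u_\ell-u$ extends from $\Omega_\ell$ to $\Omega$ with bounded $W^{1,\infty}$-norm. The right-hand sides $f_\ell$ and $f_0$ of the two equations differ by $O(\ell^2)$. Testing both equations with $\varphi$ gives
\[
\int_{\Omega_\ell}|\nabla u_\ell-\nabla u|^2=\int_{\Omega_\ell}f_\ell\varphi-\int_\Omega f_0\varphi+\int_{\Omega\setminus\Omega_\ell}\nabla u\cdot\nabla\varphi\leq C\ell^2.
\]
As $u$ is smooth on $\overline\Omega$, we also have $|\nabla u-v_i|\leq C\ell$ on $W_i\cap B_i$. Summing over the disjoint balls proves the claim.
\hfill$\blacksquare$

\smallskip
Let $\Pi_i$ be the orthogonal projection onto $\{\nu_i,e_i\}^\perp$, the space of directions along the edge. Since $v_i\perp\nu_i$, we have $\Pi_iv_i=P_{e_i}v_i$.

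\smallskip\noindent
\textit{Claim 3. On $W_i\cap\frac12B_i$ we have $|\Pi_i(\nabla u_\ell-v_i)|\leq C(E_i^{1/2}+\ell^2)$.}

\smallskip\noindent
\textit{Proof of Claim 3.}
Let $\omega$ be a unit vector along the edge, and put $g=\partial_\omega u_\ell-\omega\cdot v_i$. By \eqref{eq:known}, $g\in H^1(W_i\cap B_i)$. For $\varphi\in C_c^\infty(B_i)$, test the equation for $u_\ell$ with $-\partial_\omega\varphi$ and integrate by parts in the direction $\omega$. There is no boundary term, because $\omega$ is tangent to both faces. We obtain
\[
\int_{W_i}\nabla g\cdot\nabla\varphi=\int_{W_i}(\partial_\omega f)\,\varphi.
\]
So $g$ solves a Neumann problem with bounded right-hand side, and the local maximum estimate gives the claim. Its constant is uniform, since $\partial W_i$ is a graph with Lipschitz constant $\kappa\ell$.
\hfill$\blacksquare$

\smallskip
Use cylindrical coordinates $(\rho,\vartheta,s)$ on $W_i$. Here $\rho$ is the distance to the edge, and $s\in\R^{n-2}$ is measured along the edge from the centre of $B_i$. Denote the two faces by $F^\pm$ and their normals by $\nu^\pm$. For $0<\eta<c\ell/4$, consider the strip
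\[
S_i\coloneqq F^+\cap\{\rho<\eta,\ |s|<c\ell/4\}\subseteq\partial\Omega_\ell\cap\tfrac12B_i.
\]

\smallskip\noindent
\textit{Claim 4. For fixed $\ell$, we have $\fint_{S_i}|\nabla u_\ell-\Pi_i\nabla u_\ell|\,d\sigma\to0$ as $\eta\to0$.}

\smallskip\noindent
\textit{Proof of Claim 4.}
The $H^1$ function $Y=\nabla u_\ell\cdot\nu^-$ has zero trace on $F^-$. Integrating along circular arcs from $F^-$ to $F^+$, we find that $Y^2\leq\pi\rho^2\int|\nabla Y|^2\,d\vartheta$ at almost every point of $F^+$. Therefore
\[
\frac1\eta\int_{S_i}Y^2\,d\sigma\leq\int_{S_i}\frac{Y^2}\rho\,d\sigma\leq\pi\int_{W_i\cap B_i\cap\{\rho<\eta\}}|\nabla^2u_\ell|^2\longrightarrow0.
\]
The area of $S_i$ is a fixed multiple of $\eta$, so the mean of $|Y|$ over $S_i$ tends to zero. On $S_i$ we also have $\nabla u_\ell\cdot\nu^+=0$. The claim follows, because $\nu^+$ and $\nu^-$ form a basis of the kernel of $\Pi_i$.
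\hfill$\blacksquare$

\smallskip
Choose $\eta=\eta(\ell)$ such that all the means in Claim 4 are at most $\ell$. Partition $\partial\Omega$ into Borel sets $Q_i\subseteq\overline{B_\ell(x_i)}$, and put $m_i=|b^T(x_i)|\,\sigma(Q_i)\leq C\ell^{n-1}$. Let $\tau_\ell$ be the measure that distributes the mass $m_i$ uniformly over $S_i$ for each $i$.

Claims 2--4 and the Cauchy--Schwarz inequality give
\[
\sum_im_i\fint_{S_i}|\nabla u_\ell-P_{e_i}v_i|\,d\sigma\leq C\sqrt\ell.
\]
Hence, for every Lipschitz function $\Psi$,
\[
\int\Psi\,d\widehat\tau_\ell=\sum_im_i\,\Psi(x_i,P_{e_i}v_i)+O(\sqrt\ell).
\]
The sum is a Riemann sum for $\int\Psi\,d\lambda_\Omega$. Thus $\widehat\tau_\ell\wto\lambda_\Omega$.

A ball of radius $r\leq\ell$ meets boundedly many strips, and contains at most the fraction $C(r/\ell)^{n-2}$ of each. So its $\tau_\ell$-measure is at most $C\ell r^{n-2}$. For $r\geq\ell$, the measure $\tau_\ell(B_r(x))$ is at most the area of $\partial\Omega\cap B_{3r}(x)$, hence at most $Cr^{n-1}$. This proves the bound on $N_{\tau_\ell}$.
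\end{proof}

\subsection{Projections on a generic domain}\label{subsec:generic}

\begin{prop}\label{prop:generic}
Fix $f$ and $b$. For a generic $\Omega\in\cK^n$, there are regular measures $\tau_j$ on $\partial\Omega$ with
\[
\widehat\tau_j\wto\lambda_\Omega\qquad\text{and}\qquad N_{\tau_j}\leq c_0r+1/j.
\]
\end{prop}

\begin{proof}
Let $\mathsf d$ be the bounded Lipschitz distance, which metrises weak convergence of finite measures. Let $\mathcal U_j$ be the set of $\Omega$ for which some continuous $h\colon\R^n\to[0,\infty)$ satisfies
\begin{equation}\label{eq:open}
\mathsf d\big(\widehat{h\sigma},\lambda_\Omega\big)<1/j\qquad\text{and}\qquad\sup_{x,r}\big(N_{h\sigma}(x,r)-c_0r\big)<1/j.
\end{equation}
For fixed $h$, the first expression is continuous in $\Omega$ by Lemma \ref{lem:continuity}. The second is upper semicontinuous by Lemmas \ref{lem:continuity} and \ref{lem:measures}. So $\mathcal U_j$ is open, and it remains to show that it is dense.

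Smooth domains with positive curvature are dense in $\cK^n$ \cite[Section 3.4]{Sch14}. Take such a domain $\Omega$ and apply Proposition \ref{prop:edges}. Both $\widehat\tau_\ell$ and $\lambda_{\Omega_\ell}$ converge to $\lambda_\Omega$. In particular, $\tau_\ell\wto|b^T|\sigma$, and Lemma \ref{lem:measures} gives $N_{\tau_\ell}\leq c_0r+o(1)$. So for small $\ell$, the density of $\tau_\ell$ satisfies \eqref{eq:open} on $\Omega_\ell$.

Approximate this density in $L^1(\partial\Omega_\ell)$ by uniformly bounded non-negative continuous functions. Close approximations still satisfy \eqref{eq:open}, where the second inequality uses Lemma \ref{lem:measures} again. Thus $\Omega_\ell\in\mathcal U_j$ for all small $\ell$.
\end{proof}

Choose a countable set $\mathcal F\subseteq C_c^\infty(\R^n)$ that is dense in $C(\R^n)$ for locally uniform convergence. Choose likewise a countable dense set $\mathcal B$ of continuous fields with $|b|\leq1$. We call $\Omega$ \emph{admissible} if $\partial\Omega$ is $C^1$ and the conclusion of Proposition \ref{prop:generic} holds for all $(f,b)\in\mathcal F\times\mathcal B$. A generic convex body has $C^1$ boundary by a theorem of Klee \cite{Kle59} (see \cite[Section 2.7]{Sch14}). So a generic domain is admissible.

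The next lemma holds for every solution, and no longer changes the domain.

\begin{lem}[Projection step]\label{lem:step}
Let $\Omega$ be admissible, $u\in\cS(\Omega)$, and $\delta,\eps>0$. Let $G\subseteq\partial\Omega$ be open, let $v$ be a continuous vector field on $G$, and let $e$ be a continuous unit tangent field on $G$. Suppose that a regular probability measure $\tau$ is concentrated on
\[
\{x\in G \mid |\nabla u-v|<\delta\}.
\]
Then there is a regular probability measure $\tau'$ with $N_{\tau'}\leq N_\tau+\eps$ that is concentrated on
\[
\{x\in G \mid |\nabla u-P_ev|<\delta\}.
\]
\end{lem}

\begin{proof}
Write $\tau=h\sigma$, and let $\alpha>0$ be small. Choose $\eta>0$ and a compact set $K\subseteq G$ with $\tau(K)>1-\alpha$ on which $|\nabla u-v|<\delta-3\eta$. By \eqref{eq:known}, there is $f\in\mathcal F$ such that $\tilde u=u^f_\Omega$ satisfies $|\nabla\tilde u-\nabla u|<\eta$ almost everywhere on $\partial\Omega$. Choose $b\in\mathcal B$ so close to $e$ on $K$ that $|b^T|\geq\frac12$ and $|P_{b^T}\nabla\tilde u-P_e\nabla\tilde u|<\eta$ there. Projections do not increase distances, so
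\begin{equation}\label{eq:onK}
|P_{b^T}\nabla\tilde u-P_ev|<\delta-\eta\qquad\text{almost everywhere on }K.
\end{equation}

Approximate the bounded function $\mathbf 1_Kh/|b^T|$ in $L^1(\sigma)$ by uniformly bounded continuous functions $g\geq0$. By Lemma \ref{lem:measures}, we can fix $g$ such that $\mu=g|b^T|\sigma$ satisfies
\[
\mu(K)>1-\alpha\qquad\text{and}\qquad N_\mu\leq N_\tau+\alpha.
\]
Let $\tau_j$ be the measures given by Proposition \ref{prop:generic} for $(f,b)$, and put $\mu_j=g\tau_j$. Then $\mu_j\wto\mu$ and $N_{\mu_j}\leq\|g\|_\infty(c_0r+1/j)$. Lemma \ref{lem:measures} gives $N_{\mu_j}\leq N_\tau+2\alpha$ for large $j$.

We also have $\widehat\mu_j\wto g\lambda_\Omega$. By \eqref{eq:onK}, the limit gives mass greater than $1-\alpha$ to
\[
\big\{(x,\xi) \mid x\in G,\ |\xi-P_{e(x)}v(x)|<\delta-\eta\big\},
\]
which is open in $\partial\Omega\times\R^n$. Hence so does $\widehat\mu_j$ for large $j$. It follows that $\mu_j$ gives mass greater than $1-\alpha$ to $\{x\in G \mid |\nabla u-P_ev|<\delta\}$. Let $\tau'$ be the normalised restriction of $\mu_j$ to this set. Then
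\[
N_{\tau'}\leq\frac{N_\tau+2\alpha}{1-\alpha}.
\]
Since $N_\tau$ is bounded, this is at most $N_\tau+\eps$ if $\alpha$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}
We first check that eigenfunctions generically satisfy the hypothesis of the theorem.

\begin{lem}\label{lem:eigenfunctions}
For a generic $\Omega\in\cK^n$, no non-constant Neumann eigenfunction is constant on a non-empty open subset of $\partial\Omega$.
\end{lem}

\begin{proof}
Fix $j\in\mathbb N$ and an open ball $B$ with rational centre and radius. Let $\mathcal Z$ be the set of $\Omega$ such that $\partial\Omega$ meets $\overline B$ and some eigenfunction with eigenvalue in $[1/j,j]$ is constant on $\partial\Omega\cap2B$. It suffices to show that $\mathcal Z$ is closed and has empty interior.

Let $\Omega_m\in\mathcal Z$ converge to $\Omega$, and normalise the eigenfunctions to have supremum norm one. They are uniformly Lipschitz by \eqref{eq:known}. A subsequence of their extensions converges locally uniformly to an eigenfunction of $\Omega$ with eigenvalue in $[1/j,j]$. As $\partial\Omega_m\to\partial\Omega$, we conclude that $\Omega\in\mathcal Z$.

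By the construction in Proposition \ref{prop:edges}, every member of $\mathcal Z$ is a limit of domains whose boundary has two non-parallel flat pieces inside $2B$. Let $d_1,d_2$ be the signed distances to the two hyperplanes. Suppose that an eigenfunction $u$ of such a domain has eigenvalue $k^2>0$ and equals a constant $a$ on both pieces. Then $u-a\cos(kd_1)$ has zero Dirichlet and Neumann data on the first piece. Its extension by zero across that piece solves the eigenvalue equation, so it is analytic and vanishes identically. The same holds for $d_2$. Thus $u=a\cos(kd_1)=a\cos(kd_2)$ on the whole domain, which forces $u=0$. So these domains do not belong to $\mathcal Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega$ be admissible, and let $u\in\cS(\Omega)$ be not locally constant on $U$. In view of Theorem \ref{thm:positive} and Lemma \ref{lem:eigenfunctions}, we only have to show that $Z(u)\cap U$ is not $\sigma$-finite for $\cH^{n-2}$.

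At $\sigma$-almost every boundary point, $u$ is differentiable and its gradient is the trace $\nabla u$. Since $u$ is Lipschitz, $\nabla u$ is therefore non-zero on a subset of $U$ of positive measure. So the image of $\sigma$ under $x\mapsto(x,\nabla u(x))$ has a point $(x_0,\xi_0)$ in its support with $x_0\in U$ and $\xi_0\neq0$. Multiplying $u$ by a constant, we may assume $|\xi_0|=1$. As $\nu$ is continuous, $\xi_0$ is tangent at $x_0$.

Because $n\geq3$, there are continuous orthonormal tangent fields $a_1,a_2$ on an open neighbourhood $G_0\subseteq U$ of $x_0$ with $a_1(x_0)=\xi_0$. For $k\geq0$, put
\[
\phi_k\coloneqq\sum_{l=1}^k\frac1{2l},\qquad\qquad s_k\coloneqq\prod_{l=1}^k\cos\frac1{2l}\geq1-\frac{\pi^2}{48}>\frac34,
\]
and
\[
v_k\coloneqq s_k(\cos\phi_k\,a_1+\sin\phi_k\,a_2),\qquad e_k\coloneqq-\sin\phi_k\,a_1+\cos\phi_k\,a_2.
\]
Then $v_0=a_1$ and $P_{e_k}v_{k-1}=v_k$. Consider the sets
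\begin{align*}
D_k&\coloneqq\big\{x\in G_0 \mid |\nabla u(x)-v_k(x)|<\tfrac14\big\}&&(k\geq0),\\
H_k&\coloneqq\big\{x\in G_0 \mid |A_u(x,r)-v_k(x)|<\tfrac14\text{ for some }r\in(0,1/k)\big\}&&(k\geq1).
\end{align*}
The set $H_k$ is open and contains $\sigma$-almost all of $D_k$. By the choice of $(x_0,\xi_0)$, we have $\sigma(D_0)>0$. Let $\tau_0$ be the normalised restriction of $\sigma$ to $D_0$.

We construct open sets $G_k$ and regular probability measures $\tau_k$ such that, for $k\geq1$,
\begin{equation}\label{eq:induction}
\overline{G_k}\subseteq G_{k-1}\cap H_k,\qquad\tau_k(G_k\cap D_k)=1,\qquad N_{\tau_k}\leq N_{\tau_{k-1}}+2^{-k}.
\end{equation}
Apply Lemma \ref{lem:step} to $\tau_{k-1}$, $G_{k-1}$, $v_{k-1}$ and $e_k$, with $\delta=\frac14$ and $\eps=2^{-k-1}$. The resulting measure $\tau'$ is concentrated on $G_{k-1}\cap D_k$, and hence on the open set $G_{k-1}\cap H_k$. Choose $G_k$ compactly contained in this open set, and let $\tau_k$ be the normalised restriction of $\tau'$ to $G_k$. If $\tau'(G_k)$ is close enough to one, then \eqref{eq:induction} holds.

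Let $F=\bigcap_{k\geq1}\overline{G_k}$ and $x\in F$. There are radii $r_k\to0$ with $|A_u(x,r_k)-v_k(x)|<\frac14$. The angles $\phi_k$ tend to infinity while their increments tend to zero. So $v_k(x)$ accumulates at both $\pm(\lim s_k)\,a_1(x)$, and $A_u(x,r)$ has no limit. By \eqref{eq:criterion}, $F\subseteq Z(u)\cap U$.

Let $\mu$ be a subsequential weak limit of the $\tau_k$. It is a probability measure on $F$. For every $k$, \eqref{eq:induction} and the regularity of $\tau_k$ give
\[
N_\mu\leq N_{\tau_k}+2^{-k}\leq C_kr+2^{-k}.
\]
Since $\mu(B_{r/2}(x))\leq2r^{n-2}N_\mu(x,r)$, it follows that $\mu(B_r(x))=o(r^{n-2})$ as $r\to0$, uniformly in $x$. Hence $\mu$ vanishes on every set of finite $\cH^{n-2}$-measure, and countably many such sets cannot cover $F$.
\end{proof}

\section{Convex hypersurfaces}\label{sec:hyper}

We now prove Theorem \ref{thm:hyper}. The category argument and the iteration stay as they are, but the analytic input and the shape of the cuts change.

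\subsection{Estimates}
Let $\Omega\in\cK^{n+1}$ with $n\geq3$, let $M=\partial\Omega$, and let $\sigma=\cH^n|_M$. Now $\nabla$ is the tangential gradient, with values in $\R^{n+1}$. Let $\cS(M)$ consist of the weak solutions $u\in H^1(M)$ of $-\Delta u=f$ with $f\in L^q(M)$ for some $q>n$. For $f\in C_c^\infty(\R^{n+1})$, let $u^f_\Omega$ be the solution on $M$ with mean zero and right-hand side $f-\fint_Mf$.

We define $A_u$ by integrating over $M$, and $N_\tau$ by the same formula as before. As $\sigma(B_r)\leq Cr^n$ and $r\leq1$, we again have $N_\sigma\leq c_0r$.

\begin{lem}\label{lem:hyper}
Lemma \ref{lem:continuity} and the first estimate in \eqref{eq:known} hold in this setting, with a constant that is locally bounded on $\cK^{n+1}$.
\end{lem}

\begin{proof}
Pull the equation back to $S^n$ by $\omega\mapsto\omega/p(\omega)$. It becomes $-\operatorname{div}(a\nabla u)=g$ with a measurable coefficient matrix $a$, whose ellipticity constants are locally uniform in $\Omega$. If $\Omega_m\to\Omega$, the differentials of the parametrisations converge boundedly and almost everywhere. So do $a_m$ and $g_m$. The energy estimate on $S^n$ gives
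\[
\|\nabla(u_m-u)\|_{L^2}\leq C\|(a_m-a)\nabla u\|_{L^2}+C\|g_m-g\|_{L^2}\longrightarrow0.
\]
This proves the continuity for bounded $\Psi$.

If $M$ and $f$ are smooth, then \eqref{eq:bochner} holds by Bochner's formula, since $\mathrm{Ric}\geq0$. Put $L=\|\nabla u\|_{L^\infty}$. The local maximum estimate, applied in charts of $S^n$, yields
\[
L^2\leq C\big(\|w\|_{L^2}+\|f\|_{L^q}^2+L\|f\|_{L^q}\big).
\]
Since $\|w\|_{L^2}\leq L\|\nabla u\|_{L^2}\leq CL\|f\|_{L^q}$, we get $L\leq C\|f\|_{L^q}$. This passes to general $M$ by the convergence just proved, and to general $f$ by density. It also removes the boundedness assumption on $\Psi$.
\end{proof}

\subsection{Edges of codimension two}\label{subsec:hyperedges}
We replace $b$ by a pair $(b_1,b_2)$ of continuous fields bounded by one. The weight $|b^T|$ now means $|b_1^T\wedge b_2^T|$, and $P_{b^T}$ is the orthogonal projection onto $\{b_1^T,b_2^T\}^\perp$. With these conventions, we define $\widehat\tau$ and $\lambda_\Omega$ as before.

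\begin{proof}[Proof of Proposition \ref{prop:edges} for hypersurfaces]
Choose $\kappa$, $c$, $x_i$ and $B_i$ as before. Take a tangent $2$-plane at $x_i$ that contains $b_1^T(x_i)$ and $b_2^T(x_i)$. In it, choose unit vectors $e_i^1,e_i^2,e_i^3$ with sum zero, and put
\[
W_i\coloneqq\Big\{t>\kappa\ell^2+\kappa\ell\max_{1\leq j\leq3}z\cdot e_i^j\Big\},\qquad\Omega_\ell\coloneqq\Omega\cap\bigcap_iW_i,\qquad M_\ell\coloneqq\partial\Omega_\ell.
\]
The maximum lies between $0$ and $|z|$. So the proof of Claim 1 shows that $\Omega_\ell\to\Omega$, that the $B_i$ are disjoint, and that $M_\ell\cap B_i=\partial W_i\cap B_i$. The hypersurface $\partial W_i$ is the product of $\R^{n-2}$ with a flat two-dimensional cone $\mathcal C$ of total angle $2\pi\beta$. Here $\beta<1$, and $\beta\to1$ as $\ell\to0$. Let $\Pi_i$ be the projection onto the factor $\R^{n-2}$.

Let $V$ be a continuous extension of $\nabla u$ from $M$ to $\R^{n+1}$. Lemma \ref{lem:hyper} gives $\int_{M_\ell}|\nabla u_\ell-V|^2\to0$. In place of Claim 2, we obtain
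\[
\sum_i\ell^nE_i\to0,\qquad\text{where}\quad E_i\coloneqq\ell^{-n}\int_{M_\ell\cap B_i}|\nabla u_\ell-v_i|^2\quad\text{and}\quad v_i=\nabla u(x_i).
\]

Translations in a direction $\omega\in\R^{n-2}$ are isometries of $\partial W_i$. By difference quotients and Caccioppoli's inequality, $\partial_\omega u_\ell$ and $\partial_\omega^2u_\ell$ are local weak solutions on $M_\ell\cap B_i$ with right-hand sides $\partial_\omega f$ and $\partial^2_\omega f$. The local maximum estimate gives Claim 3 on $M_\ell\cap\frac12B_i$, and shows that $\partial_\omega^2u_\ell$ is bounded there.

It follows that $u_\ell(\cdot,s)$ has bounded Laplacian near the vertex of $\mathcal C$, uniformly for $|s|<c\ell/4$. Write the metric of $\mathcal C$ as $|\zeta|^{2\beta-2}|d\zeta|^2$. The Euclidean Laplacian of $u_\ell(\cdot,s)$ in the coordinate $\zeta$ is then $O(|\zeta|^{2\beta-2})$, which lies in $L^3$ once $\beta>\frac23$. So the Euclidean gradient is bounded near $\zeta=0$, uniformly in $s$. For fixed $\ell$, this gives
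\[
|\nabla u_\ell-\Pi_i\nabla u_\ell|=O\big(|\zeta|^{1-\beta}\big).
\]
Thus Claim 4 holds for the tubes $S_i\coloneqq\partial W_i\cap\{\rho<\eta,\ |s|<c\ell/4\}$.

Define $\eta$, $Q_i$, $m_i$ and $\tau_\ell$ as before, so that now $m_i\leq C\ell^n$. The three estimates give
\[
\sum_im_i\fint_{S_i}|\nabla u_\ell-\Pi_iv_i|\,d\sigma\to0.
\]
Since $\Pi_iv_i=P_{b^T(x_i)}v_i$ whenever $m_i\neq0$, the Riemann sum argument shows $\widehat\tau_\ell\wto\lambda_\Omega$. Finally, $\tau_\ell(B_r)\leq C\ell^2r^{n-2}$ for $r\leq\ell$, and $\tau_\ell(B_r)\leq Cr^n$ for $r\geq\ell$. Hence $N_{\tau_\ell}\leq C(r+\ell)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyper}}
The proofs of Proposition \ref{prop:generic} and Lemma \ref{lem:step} use the equation only through Lemma \ref{lem:continuity}, the gradient bound and Proposition \ref{prop:edges}. All three are now available. So both statements hold for hypersurfaces, with $e$ an orthonormal pair of continuous tangent fields. Let $\Omega\in\cK^{n+1}$ be admissible in the corresponding sense, and let $u$ be as in the theorem.

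\smallskip\noindent
\textit{Localisation.} Choose a point near which $u$ is not constant. On an Alexandrov space there are Lipschitz cut-off functions $\psi$ with bounded Laplacian that equal one near a given point and have arbitrarily small support (see \cite[Lemma 3.1]{MN19} or \cite[Lemma 2.8]{GJZ19}). Then
\[
\Delta(\psi u)=\psi\Delta u+2\nabla\psi\cdot\nabla u+u\Delta\psi
\]
is bounded. We may therefore assume $u\in\cS(M)$, and work in an open set $U$ on which $\psi=1$ and $u$ is not locally constant.

\smallskip\noindent
\textit{Failure of differentiability.} Follow the proof of Theorem \ref{thm:main}. Since $\dim M\geq3$, we can choose three orthonormal tangent fields $a_1,a_2,a_3$ on $G_0$ and use the pair $(e_k,a_3)$ in place of $e_k$. The associated projection still maps $v_{k-1}$ to $v_k$. The set $H_k$ contains almost all of $D_k$ by Lebesgue's differentiation theorem. We obtain a set $F\subseteq U$, not $\sigma$-finite for $\cH^{n-2}$, such that $A_u(x,r)$ has no limit for any $x\in F$.

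Fix $x\in F$. Write $M$ near $x$ as a $C^1$ graph over its tangent plane, and form the rescalings $u_r$ in this chart. If they converged locally uniformly as $r\to0$, their gradients would converge weakly, and $A_u(x,r)$ would have a limit. So the $u_r$ do not converge. In particular, $u$ is not differentiable at $x$.

\smallskip\noindent
\textit{Failure of the DC property.} We show that the $u_r$ would converge if $u$ were DC near $x$.

Let $\gamma$ be a unit speed shortest path starting at $x$. If $e\cdot\nu(x)>0$, then $t\mapsto e\cdot\gamma(t)$ is concave for small $t$. This is Liberman's lemma \cite{Lib41}, whose proof works in every dimension. Namely, unroll the cylinder $\gamma+\R e$ onto a plane. A chord above the unrolled curve would give a shorter curve outside $\Omega$, and its nearest point projection would be a shorter curve in $M$. As such vectors $e$ span $\R^{n+1}$, the one-sided velocity $\gamma'(0)\in\R^{n+1}$ exists.

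Since $M$ is $C^1$, the ratio of intrinsic to Euclidean distance tends to one near $x$. So $\gamma'(0)$ is a unit tangent vector, the map $\gamma\mapsto\gamma'(0)$ preserves angles, and the tangent cone of $M$ at $x$ is isometric to $\R^n$. The space of directions at $x$, which is the completion of the set of directions of shortest paths, is therefore a round $S^{n-1}$ \cite[Section 10.9]{BBI01}. An isometric embedding of a round sphere into itself is onto. Hence the velocities $\gamma'(0)$ are dense in the unit tangent sphere.

If $u$ is DC near $x$, then $u\circ\gamma$ has a one-sided derivative at $0$, and so $u_r(t\gamma'(0))$ converges for every $t\geq0$. The uniformly Lipschitz functions $u_r$ then converge on a dense set, and hence locally uniformly. This contradiction completes the proof.
\qed

\end{document}
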